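\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue}

\numberwithin{equation}{section}

\DeclareMathOperator{\relint}{relint}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\X}{\mathbf{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{setup}[theorem]{Setup}

\begin{document}

\title[Two-dimensional faces, one coordinate at a time]
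{Two-dimensional faces of order and chain polytopes, one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52B05, 06A07}
\keywords{order polytope, chain polytope, partially ordered set, $f$-vector}

\begin{abstract}
We give a short proof of a theorem of Freij-Hollanti, Lundstr\"om and Mori: the order polytope $\Oc(P)$ of a finite poset $P$ has at most as many $2$-dimensional faces as the chain polytope $\Cc(P)$, equality holds exactly when $P$ is $\X$-free, and the whole difference consists of triangles. Following Fourier, we turn $\Oc(P)$ into $\Cc(P)$ one coordinate at a time. We show that every $2$-face survives each step as an affine copy, and that no new squares appear. The proof uses neither a description of the faces of the two polytopes nor polyhedral subdivisions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

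A polytope is a {\em $0/1$-polytope} if it is the convex hull of a set of vectors with entries in $\{0,1\}$. Two such polytopes, the order polytope $\Oc(P)$ and the chain polytope $\Cc(P)$, were attached to every finite poset $P$ by Stanley~\cite{Sta}. Write $f_k$ for the number of $k$-dimensional faces of a polytope. This paper concerns the case $k=2$ of the following conjecture of Hibi and Li, which is now a theorem.

\begin{conjecture}[{\cite[Conjecture 2.4]{HL}, in the form given in \cite{FLM}}]\label{conj}
For every finite poset $P$, the following hold.
\begin{enumerate}[(a)]
\item $f_k(\Oc(P))\le f_k(\Cc(P))$ for $1\le k\le |P|-1$.
\item Equality for a single $k$ with $2\le k\le |P|-1$ forces $\Oc(P)$ and $\Cc(P)$ to be unimodularly equivalent.
\end{enumerate}
\end{conjecture}

The two polytopes have equally many vertices~\cite{Sta} and edges~\cite{HLSS}. In~\cite{HL}, the conjecture was proved for facets, and unimodular equivalence was shown to hold exactly when $P$ is {\em $\X$-free}. This means that no element of $P$ has both two incomparable elements below it and two incomparable elements above it. Part (a) was obtained for special classes of posets in~\cite{AFJ,FL1}, and triangular faces were compared for maximal ranked posets in~\cite{Mor}.

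The case $k=2$ was settled by Freij-Hollanti, Lundstr\"om and Mori~\cite{FLM}. They parametrize the triangles and the squares of both polytopes, compare the triangles by deletion and contraction recursions, and match the squares by an explicit bijection. Later, Fourier~\cite{Fou} proved part (a) for all $k$, and part (b) was proved by Fourier~\cite{Fou} and by Goel~\cite{Goe}. Fourier changes one coordinate at a time and expresses the change of the face numbers through two polyhedral subdivisions and their common refinement. He then proves that the subdivisions are transverse on every face, and deduces the inequality by counting cells, with a graph connectivity argument for the full-dimensional ones.

Let $f_2^\Delta$ and $f_2^\Box$ count the $2$-faces with three and with four vertices, called {\em triangles} and {\em squares}. We give new, self-contained proofs of the following results of~\cite{FLM}, valid for every finite poset $P$.
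\begin{itemize}
\item $f_2^\Delta(\Oc(P))\le f_2^\Delta(\Cc(P))$, and equality characterizes the $\X$-free posets (Theorem~\ref{thm:triangles}).
\item $f_2^\Box(\Oc(P))=f_2^\Box(\Cc(P))$ (Theorem~\ref{thm:squares}).
\item $f_2(\Oc(P))\le f_2(\Cc(P))$, and equality characterizes the $\X$-free posets (Theorem~\ref{thm:main}).
\end{itemize}

We start as Fourier does. Each step replaces a polytope of the form $\{L(u)\le t\le U(u)\}$ by the polytope $\{0\le t\le U(u)-L(u)\}$ over the same base. Over a face of the base on which $L$ or $U$ is affine, the two are affinely isomorphic. Our point is that over the remaining faces there is nothing to compare: there, the first polytope has no $2$-faces at all (Proposition~\ref{prop:key}), and the second has no squares. Hence no subdivisions, transversality or cell counts are needed.

Several ingredients come from earlier work. The intermediate polytopes are the chain-order polytopes of~\cite{FF,FFLP}, and the description of a step is \cite[Proposition~3.1]{Fou}. For the five-element poset $\X$ itself, the affine maps of Lemma~\ref{lem:plain} and the extra triangle of Proposition~\ref{prop:strict} appear in the example in \cite[Section~7]{Fou}. A four-dimensional face of the base, like the one in that proposition, is also the source of strictness in~\cite{Goe}. We prove everything that we use, apart from textbook facts on polytopes.

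Section~\ref{sec:defs} introduces the polytopes, and Section~\ref{sec:prelim} describes a single step. Triangles are treated in Section~\ref{sec:triangles} and squares in Section~\ref{sec:squares}, and the results are combined in Section~\ref{sec:conclusions}. Appendix~\ref{sec:higher}, which is not needed for any of this, shows that one more short lemma gives all of Conjecture~\ref{conj}.

\section{The polytopes and other definitions}\label{sec:defs}

\subsection{Notation for posets}
All posets are finite, and subsets carry the induced order. A {\em chain} is a totally ordered subset, possibly empty. An {\em order ideal} is a subset $I$ such that $p<q$ and $q\in I$ imply $p\in I$. We say that $r$ {\em covers} $e$ if $e<r$ and no element lies strictly between them. We write $P_{<e}$ and $P_{>e}$ for the sets of elements strictly below and strictly above $e$, and call $e$ a {\em branch point} if neither set is a chain. Thus $P$ is $\X$-free if and only if it has no branch point.

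Let $\hat P$ be $P$ with a new greatest element $\hat 1$. For $x\in\RR^P$ and $C\subseteq P$, we put $x_{\hat 1}=1$ and $x(C)=\sum_{p\in C}x_p$.

\subsection{Order, chain and chain-order polytopes}
Stanley's polytopes are
\begin{align*}
\Oc(P)&=\{x\in[0,1]^P : x_p\le x_r \text{ whenever } p<r\},\\
\Cc(P)&=\{x\in\RR_{\ge0}^P : x(C)\le 1 \text{ for every chain } C\subseteq P\}.
\end{align*}

\begin{definition}[\cite{FF,FFLP}]
For an order ideal $I$ of $P$, the \emph{chain-order polytope} $\Oc_I(P)\subseteq\RR^P$ is given by the inequalities
\begin{align}
0&\le x_p &&\text{for } p\in I,\label{eq:def1}\\
x_p&\le x_r &&\text{for } p<r \text{ in } \hat P\setminus I,\label{eq:def2}\\
x(C)&\le x_r &&\text{for } r\in\hat P\setminus I \text{ and all chains } C\subseteq I \text{ lying below } r.\label{eq:def3}
\end{align}
\end{definition}

Note that $\Oc_\emptyset(P)=\Oc(P)$ and $\Oc_P(P)=\Cc(P)$. The next lemma is known, and its proof is a form of Stanley's transfer map~\cite{Sta}.

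\begin{lemma}\label{lem:01}
$\Oc_I(P)$ is a $0/1$-polytope.
\end{lemma}

\begin{proof}
Let $x\in\Oc_I(P)$. To each $p\in\hat P$ we assign an interval $T_p$ of length $x_p$. For $p\notin I$, let $T_p=[0,x_p)$. For $p\in I$, let $T_p=[m_p,m_p+x_p)$, where $m_p$ is the maximum of $x(C)$ over all chains $C\subseteq P_{<p}$.

If $p<q$ in $I$, then $m_p+x_p\le m_q$, so $T_p\cap T_q=\emptyset$. If $p<r$ and $r\notin I$, then $T_p\subseteq T_r$ by \eqref{eq:def2} or \eqref{eq:def3}. In particular, all the intervals lie in $T_{\hat 1}=[0,1)$. Hence, for each $\theta\in[0,1)$, the indicator vector $v^\theta$ of $\{p\in P:\theta\in T_p\}$ satisfies \eqref{eq:def1}--\eqref{eq:def3}. Thus $x=\int_0^1v^\theta\,d\theta$ is a convex combination of $0/1$-points of $\Oc_I(P)$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric facts}
Faces are non-empty, and a polytope is a face of itself. We use two standard facts \cite[Chapter~2]{Zie}.
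\begin{enumerate}[(F1)]
\item Let a polytope be given by finitely many affine inequalities. Each of its points $x$ lies in the relative interior of exactly one face. This face consists of those points of the polytope at which every inequality that is tight at $x$ is also tight.
\item An affine function that is non-negative on a polytope, and vanishes at a point of its relative interior, vanishes on the whole polytope.
\end{enumerate}
Also, the faces of a $0/1$-polytope are $0/1$-polytopes, and all its $0/1$-points are vertices. The following observation is in \cite[Section~3.1]{FLM}.

\begin{lemma}\label{lem:planar}
A $2$-dimensional $0/1$-polytope is a triangle or a parallelogram.
\end{lemma}

\begin{proof}
Some two coordinates map its affine hull bijectively onto $\RR^2$. They send its vertices to three or four points of $\{0,1\}^2$.
\end{proof}

\subsection{Changing one coordinate}
We work throughout in the following setting.

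\begin{setup}\label{setup}
Let $I$ be an order ideal of $P$, let $e$ be a minimal element of $P\setminus I$, and put
\[
\Kc=\Oc_I(P),\qquad \Kc'=\Oc_{I\cup\{e\}}(P),\qquad \Bc=\Oc_I(P\setminus\{e\}).
\]
We call the passage from $\Kc$ to $\Kc'$ a \emph{step}. Write points $x\in\RR^P$ as $(u,t)$, where $t=x_e$. Let $\Lc$ be the set of functions $u\mapsto u(C)$ for chains $C\subseteq P_{<e}$, and let $\Uc$ be the set of functions $u\mapsto u_r$ for $r>e$ in $\hat P$. Put
\[
L(u)=\max_{a\in\Lc}a(u),\qquad U(u)=\min_{b\in\Uc}b(u).
\]
\end{setup}

Adding the elements of $P$ to the ideal one by one, always choosing a minimal remaining element, gives a sequence of steps from $\Oc(P)$ to $\Cc(P)$. Any prescribed step occurs in such a sequence.

We have $P_{<e}\subseteq I$ and $P_{>e}\cap I=\emptyset$. For both $\Kc$ and $\Kc'$, the defining inequalities that do not involve $x_e$ are those of $\Bc$. The others are $x(C)\le x_e\le x_r$ for $\Kc$, and $0\le x_e\le x_r-x(C)$ for $\Kc'$, with $C$ and $r$ as in Setup~\ref{setup}. Therefore
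\begin{align}
\Kc&=\{(u,t): u\in\Bc,\ a(u)\le t\le b(u)\text{ for all }a\in\Lc,\ b\in\Uc\},\label{eq:K}\\
\Kc'&=\{(u,t): u\in\Bc,\ 0\le t\le b(u)-a(u)\text{ for all }a\in\Lc,\ b\in\Uc\}.\label{eq:K'}
\end{align}
Their fibres over $u\in\Bc$ are $[L(u),U(u)]$ and $[0,U(u)-L(u)]$. By \eqref{eq:def3} and Lemma~\ref{lem:01}, applied to $\Bc$,
\begin{equation}\label{eq:ab}
0\le a\le b\le 1\quad\text{on $\Bc$, for all $a\in\Lc$ and $b\in\Uc$.}
\end{equation}
These affine functions have integer coefficients, so each of them equals $0$ or $1$ at every vertex of $\Bc$.

\begin{definition}
A face $E$ of $\Bc$ is \emph{plain} if at least one of $L$ and $U$ is affine on $E$, and \emph{crossed} otherwise. The \emph{carrier} of a face $F$ of $\Kc$ or $\Kc'$ is the smallest face of $\Bc$ that contains the projection of $F$.
\end{definition}

By (F1), if $F$ has carrier $E$ and $(u,t)\in\relint F$, then $u\in\relint E$. For a face $E$ of $\Bc$, we write $\Kc_E$ and $\Kc'_E$ for the faces of $\Kc$ and $\Kc'$ given by $u\in E$.

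\begin{lemma}\label{lem:plain}
If $E$ is plain, then the faces of $\Kc$ with carrier $E$ are in bijection with the faces of $\Kc'$ with carrier $E$, and corresponding faces are affinely isomorphic.
\end{lemma}

\begin{proof}
One of the maps
\begin{equation}\label{eq:maps}
(u,t)\mapsto(u,t-L(u)),\qquad (u,t)\mapsto(u,U(u)-t)
\end{equation}
is an affine isomorphism $\Kc_E\to\Kc'_E$. It does not change $u$, so it preserves carriers.
\end{proof}

\begin{lemma}\label{lem:crossed}
If $E$ is crossed and $u\in\relint E$, then $0<L(u)<U(u)<1$.
\end{lemma}

\begin{proof}
We apply (F2) to the inequalities \eqref{eq:ab}. If $L(u)=0$, then every $a\in\Lc$ vanishes at $u$, so $L=0$ on $E$. Likewise, if $U(u)=1$, then $U=1$ on $E$. If $L(u)=U(u)$, then $a(u)=b(u)$ for some $a\in\Lc$ and $b\in\Uc$, so $a\le L\le U\le b=a$ on $E$. In each case $E$ would be plain.
\end{proof}

\section{Triangular faces}\label{sec:triangles}

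The goal of this section is the following result.

\begin{theorem}[{\cite[Theorem 4.1]{FLM}}]\label{thm:triangles}
Every poset $P$ satisfies $f_2^\Delta(\Oc(P))\le f_2^\Delta(\Cc(P))$. The two sides are equal if and only if $P$ is $\X$-free.
\end{theorem}

\subsection{No triangle is lost}

\begin{proposition}\label{prop:key}
If a face $F$ of $\Kc$ has a crossed carrier, then some proper face of $F$ is not a simplex. In particular, every $2$-face of $\Kc$ has a plain carrier.
\end{proposition}

\begin{proof}
Let $E$ be the carrier of $F$, and let $(u,t)\in\relint F$. By Lemma~\ref{lem:crossed}, we have $t<U(u)$ or $t>L(u)$. We may assume that $t<U(u)$. Indeed, the reflection $t\mapsto 1-t$ turns $\Kc$ into a $0/1$-polytope of the same form \eqref{eq:K}, with $\Lc$ and $\Uc$ replaced by $\{1-b:b\in\Uc\}$ and $\{1-a:a\in\Lc\}$. It preserves \eqref{eq:ab} and the integrality of the coefficients, and we use nothing else below.

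Let $D=\{w\in E: L(w)=0\}$. Since $U(u)<1$, some $b\in\Uc$ vanishes at some vertex of $E$, and this vertex lies in $D$. So $D$ is a face of $E$, cut out by the inequalities $a\ge0$, and $D\times\{0\}$ is the face of $\Kc_E$ on which the last coordinate vanishes.

The inequalities in \eqref{eq:K} that are tight at $(u,t)$ are inequalities of $\Bc$ that are tight on $E$, and possibly some of the form $a\le t$. All of them are tight on $D\times\{0\}$. By (F1), $D\times\{0\}$ is a face of $F$. It is a proper face, because $t\ge L(u)>0$.

Suppose that $D$ is a simplex, with vertices $v_1,\dots,v_m$ and barycentre $c$. Choose $b_0\in\Uc$ with $b_0(c)=U(c)$, and write $(c,U(c))$ as a convex combination of vertices of $\Kc_D$. These are $0/1$-points, so each lies over some $v_i$. Since the $v_i$ are affinely independent, the points over each $v_i$ have total weight $1/m$. Hence
\[
U(c)\le\frac1m\sum_{i=1}^mU(v_i)\le\frac1m\sum_{i=1}^mb_0(v_i)=b_0(c)=U(c),
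\]
and so $b_0(v_i)=U(v_i)$ for all $i$. Every other vertex $v$ of $E$ has $L(v)=1$, whence $b_0(v)=U(v)=1$ by \eqref{eq:ab}. Thus, for every $b\in\Uc$, the inequality $b_0\le b$ holds at all vertices of $E$, and therefore on $E$. So $U=b_0$ is affine on $E$, a contradiction.
\end{proof}

\subsection{A branch point gives a new triangle}

\begin{proposition}\label{prop:strict}
If $P$ is not $\X$-free, then there is a step in which $\Kc'$ has a triangle with a crossed carrier.
\end{proposition}

\begin{proof}
Let $e$ be a maximal branch point, and let $d_1,d_2<e$ be incomparable. If $e$ were covered by only one element, then that element would lie strictly below any two incomparable elements of $P_{>e}$, and would be a larger branch point. So $e$ is covered by two distinct elements $r_1,r_2$.

Consider the step given by $e$ and $I=\{p\in P:p\not\ge e\}$. Let $E$ be the face of $\Bc$ on which
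\[
u_p=0\quad\text{for }p\in I\setminus\{d_1,d_2\},\qquad
u_r=1\quad\text{for }r\in P_{>e}\setminus\{r_1,r_2\}.
\]
A chain contains at most one of $d_1,d_2$, and both $r_1$ and $r_2$ are minimal in $P_{>e}$. Hence, in the four remaining coordinates, $E$ is the $4$-dimensional polytope
\[
0\le u_{d_i}\le u_{r_j}\le1\qquad(i,j\in\{1,2\}).
\]
On $E$ we have $L=\max(u_{d_1},u_{d_2})$ and $U=\min(u_{r_1},u_{r_2})$, so $E$ is crossed. The face of $\Kc'_E$ on which all four inequalities $t\le u_{r_j}-u_{d_i}$ are tight is given by
\[
u_{d_1}=u_{d_2}=\alpha,\qquad u_{r_1}=u_{r_2}=\beta,\qquad t=\beta-\alpha,\qquad 0\le\alpha\le\beta\le1.
\]
This is a triangle. Its carrier is $E$, since $(\alpha,\beta)=(\frac13,\frac23)$ gives a point over $\relint E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
By Lemma~\ref{lem:plain} and Proposition~\ref{prop:key}, in every step the difference $f_2^\Delta(\Kc')-f_2^\Delta(\Kc)$ is the number of triangles of $\Kc'$ with a crossed carrier. Summing over a sequence of steps from $\Oc(P)$ to $\Cc(P)$ gives the inequality. If $P$ is not $\X$-free, we choose a sequence containing the step of Proposition~\ref{prop:strict}, and the inequality is strict.

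Now let $P$ be $\X$-free, and consider any step. If $P_{<e}$ is a chain, then $L(u)=u(P_{<e})$ on $\Bc$. Otherwise $P_{>e}$ is a chain, and $U(u)=u_r$ on $\Bc$, where $r$ is the least element of $\hat P$ strictly above $e$. In either case, one of the maps \eqref{eq:maps} is a unimodular equivalence $\Kc\to\Kc'$. Hence $\Oc(P)$ and $\Cc(P)$ are unimodularly equivalent, as first shown in~\cite{HL}, and they have equally many triangles.
\end{proof}

\section{Square faces}\label{sec:squares}

\begin{theorem}[{\cite[Theorem 5.11]{FLM}}]\label{thm:squares}
Every poset $P$ satisfies $f_2^\Box(\Oc(P))=f_2^\Box(\Cc(P))$.
\end{theorem}

\begin{proof}
Consider any step, and let $F$ be a square of $\Kc$ or $\Kc'$. By Lemma~\ref{lem:planar}, the centre $(u,t)\in\relint F$ is the midpoint of two $0/1$-points. So $L(u)$ and $U(u)$ lie in $\frac12\mathbb Z$, which rules out $0<L(u)<U(u)<1$. By Lemma~\ref{lem:crossed}, the carrier of $F$ is plain. Lemma~\ref{lem:plain} now gives $f_2^\Box(\Kc)=f_2^\Box(\Kc')$.
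\end{proof}

\section{Conclusions}\label{sec:conclusions}

Lemma~\ref{lem:planar} shows that $f_2=f_2^\Delta+f_2^\Box$ for both polytopes. Adding Theorems~\ref{thm:triangles} and~\ref{thm:squares}, we obtain the main theorem of~\cite{FLM}.

\begin{theorem}[{\cite[Theorem 6.1]{FLM}}]\label{thm:main}
For every poset $P$,
\[
f_2(\Cc(P))-f_2(\Oc(P))=f_2^\Delta(\Cc(P))-f_2^\Delta(\Oc(P))\ge0,
\]
and this difference is zero if and only if $P$ is $\X$-free.
\end{theorem}

We saw in the proof of Theorem~\ref{thm:triangles} that the two polytopes of an $\X$-free poset are unimodularly equivalent. This gives the following.

\begin{corollary}
The polytopes $\Oc(P)$ and $\Cc(P)$ are unimodularly equivalent if and only if they have equally many $2$-faces, and if and only if they have equally many triangles.
\end{corollary}

\begin{remark}\normalfont
The same proofs compare the numbers of faces that are affinely isomorphic to a fixed polytope $T$. If $T$ is simplicial, then $\Cc(P)$ has at least as many of them as $\Oc(P)$, by Lemma~\ref{lem:plain} and Proposition~\ref{prop:key}. For simplices, this extends to all posets an inequality proved in~\cite{FL2} for a recursively defined class. If $T$ is centrally symmetric, then the two numbers agree, by the proof of Theorem~\ref{thm:squares}. This includes the known equalities for vertices and edges.
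\end{remark}

\appendix

\section{Faces of higher dimension}\label{sec:higher}

In dimension at least $3$, faces of $\Kc$ with a crossed carrier do occur, and they have to be counted. As in~\cite{Fou}, we do so by cutting the carrier into cells. Lemma~\ref{lem:meet} replaces the transversality and connectivity arguments used there.

\begin{theorem}[\cite{Fou,Goe}]\label{thm:all}
We have $f_k(\Oc(P))\le f_k(\Cc(P))$ for all $k$. If $P$ is not $\X$-free, the inequality is strict for $2\le k\le|P|-1$.
\end{theorem}

Fix a step and a crossed face $E$ of $\Bc$. Partition $\relint E$ into {\em lower cells} according to the set $\{a\in\Lc:a(u)=L(u)\}$, and into {\em upper cells} according to the set $\{b\in\Uc:b(u)=U(u)\}$.

\begin{lemma}\label{lem:meet}
Every lower cell $\sigma$ meets every upper cell $\tau$.
\end{lemma}

\begin{proof}
Write points $u=\sum_v\lambda_vv\in\sigma$ and $u'=\sum_v\mu_vv\in\tau$ as convex combinations of all the vertices of $E$, with positive coefficients. Put $\nu_v=\lambda_v$ if $L(v)=1$, and $\nu_v=\mu_v$ if $L(v)=0$. With $s=\sum_v\nu_v$, the point $w=s^{-1}\sum_v\nu_vv$ lies in $\relint E$. By \eqref{eq:ab}, every $a\in\Lc$ vanishes where $L=0$, and every $b\in\Uc$ equals $1$ where $L=1$. Hence
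\[
a(w)=a(u)/s\qquad\text{and}\qquad 1-b(w)=(1-b(u'))/s
\]
for all $a\in\Lc$ and $b\in\Uc$. So $w\in\sigma\cap\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By (F1), the faces of a polytope correspond to the sets of tight inequalities of its points. Since $L<U$ on $\relint E$, we can read off the faces with carrier $E$ from \eqref{eq:K} and \eqref{eq:K'}.
\begin{itemize}
\item In $\Kc$ they are $\Kc_E$, a face of dimension $\dim\sigma$ for each lower cell $\sigma$ (where $t=L$), and a face of dimension $\dim\tau$ for each upper cell $\tau$ (where $t=U$).
\item In $\Kc'$ they are $\Kc'_E$, the face $E\times\{0\}$, and, by Lemma~\ref{lem:meet}, a face of dimension $\dim(\sigma\cap\tau)$ for each pair $(\sigma,\tau)$ (where $t=U-L$).
\end{itemize}

A cell is cut out of $\relint E$ by affine equations and strict inequalities, so it is convex and open in its affine hull. Call it {\em full} if it has dimension $\dim E$. Full cells are open in $\relint E$. So if one of $\sigma$ and $\tau$ is full, the non-empty set $\sigma\cap\tau$ has the dimension of the other. The full lower cells have dense union in $E$, and $L$ is not affine on $E$, so there are two distinct full lower cells $\sigma_0,\sigma_1$. Likewise there are two distinct full upper cells $\tau_0,\tau_1$. Now
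\[
\Kc_E\mapsto\Kc'_E,\qquad \tau_0\mapsto E\times\{0\},\qquad
\sigma\mapsto(\sigma,\tau_0),\qquad \tau\mapsto(\sigma_0,\tau)\quad(\tau\ne\tau_0)
\]
is a dimension-preserving injection from the first list into the second. Together with Lemma~\ref{lem:plain}, this gives $f_k(\Kc)\le f_k(\Kc')$ in every step, and the inequality follows.

Suppose that $P$ is not $\X$-free. The case $k=2$ is Theorem~\ref{thm:main}. For $k\ge3$, take the step and the $4$-dimensional crossed face $E$ from the proof of Proposition~\ref{prop:strict}. The injection misses the $3$-face $(\sigma,\tau_1)$, where $\sigma$ is the lower cell $u_{d_1}=u_{d_2}$. Finally, $\dim\Bc=|P|-1$, because $\Oc(P\setminus\{e\})$ has this dimension and steps do not decrease face numbers. So for $4\le k\le|P|-1$, some $k$-face of $\Bc$ contains $E$. This face is crossed as well, and its injection misses the $k$-face given by its own pair $(\sigma_1,\tau_1)$.
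\end{proof}

\end{document}
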